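# Exact close packing and crystallization of the Biroli–Mézard lattice glass model in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Biroli–Mézard lattice gas allows each particle at most $l$ occupied neighbors. Its crystallization on the square lattice has been studied numerically, while its dense phase on the honeycomb lattice with $l=1$ has remained undetermined. We prove that the close-packing density of this honeycomb model is $9/16$. The close packings correspond to tilings by triangles of side four, decorated with three-state rotors. We count them exactly on tori and obtain the residual entropy $(\ln 3)/32$ per site. Although the tilings can slide, the model crystallizes: at large chemical potential, every periodic Gibbs state is a mixture of exactly sixteen crystal states. We also prove crystallization on the square lattice for $l=2$ and $l=3$, with six and ten crystal states. No numerical computation is used.

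## 1. Introduction

Lattice glass models describe geometrical frustration through local restrictions on the density. In the model of Biroli and Mézard (BM) [1], a particle may have at most $l$ occupied neighbors. The cavity method predicts a thermodynamic glass transition for this model on random graphs [2]. On a finite-dimensional lattice, one must first ask whether the dense phase is a crystal instead.

Yoshiyama and Hukushima [3] studied this question with the higher-order tensor renormalization group (HOTRG). On the square lattice they estimated transition points $\mu_c=1.33400(1)$ for $l=0$ and $\mu_c=2.8569(4)$ for $l=2$. Their accurate calculations need the close-packed structure as an input. They singled out the honeycomb lattice with $l=1$ as a case in which this structure is unknown and the existence of a glass transition is unsettled.

Rigorous crystallization results begin with Dobrushin's work on $l=0$ [4]. Pirogov–Sinai theory [5,6] has since led to general criteria for hard-core systems [7]. These criteria need finitely many periodic close packings, which turns out to be false for the honeycomb model. Its close packings have positive entropy, and they also slide along lines. For $2\times2$ hard squares, such sliding produces columnar order instead of a crystal [8].

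In this paper we determine all close packings of the honeycomb model on commensurate tori and prove that the model crystallizes. We also prove the existence of the square-lattice crystal observed in Ref. [3].

The packing problem belongs to the family of bounded-degree density problems studied by Elkies [9], and we use the discharging technique discussed there. The selection of phases by entropy is in the spirit of Bricmont and Slawny [10]. Reference [3] mentions a candidate dense honeycomb state from Ref. [11]. We have not compared that state with ours and claim no priority for the pattern itself. Our contributions are its optimality, the classification, and the phase structure at finite chemical potential.

Section 2 defines the model. Section 3 rewrites the honeycomb model in terms of tilings and defects. Section 4 states and proves the results, and Sec. 5 discusses them. The Appendix completes the construction of the Gibbs states.

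## 2. Model

A configuration $\sigma$ assigns an occupation number $0$ or $1$ to each site. It is *admissible* if no particle has more than $l$ occupied neighbors, and we consider only admissible configurations. On a torus with $N$ sites,

$$
Z=\sum_\sigma e^{\mu S(\sigma)},\qquad f=-\frac1N\ln Z, \tag{1}
$$

where $S$ is the number of particles. A *Gibbs state* is a measure on the infinite lattice whose conditional distributions in finite regions have these weights. It is *periodic* if it is invariant under a finite-index subgroup of the translations.

On both lattices, the conditional occupation probability of a site is $0$ or $e^\mu/(1+e^\mu)$, and it depends on at most 12 other sites. Dobrushin's uniqueness criterion [4] therefore gives a unique Gibbs state for $e^\mu<1/11$. The existence of several states at large $\mu$ thus implies a phase transition.

Until Sec. 4.3 we treat the honeycomb lattice with $l=1$. We identify its sites with the unit triangles of a triangular lattice $\mathbb T=\mathbb Ze_1+\mathbb Ze_2$. Two sites are neighbors if they share a side. Each point $h\in\mathbb T$ represents the *hexagon* of six sites around it. Assigning to $h$ the two sites of the rhombus $h+[0,1]e_1+[0,1]e_2$ makes the model a spin system on $\mathbb Z^2$. Distances refer to the maximum norm in these coordinates.

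The torus $\mathbb T/L\mathbb T$ has $N=2L^2$ sites. We regard its configurations as periodic configurations of the plane.

A particle is either a *monomer*, with no occupied neighbor, or is *paired* with one neighbor in a *dimer*.

## 3. Method

We first express the particle number through a nonnegative local charge. We then describe the regions of zero charge and sum over their local degeneracy.

### 3.1 Local charge

Call a particle *lone* on a hexagon if its two neighbors on that hexagon are vacant. For a hexagon $h$, let $n_m(h)$ count its monomers, $n_v(h)$ its edges with both ends vacant, and $n_p(h)$ its lone paired particles. Define

$$
c_0(h)=2n_m(h)+9n_v(h)-3n_p(h).
$$

Suppose that a torus contains $N_m$ monomers, $N_d$ dimers and $N_v$ edges with both ends vacant. Then

$$
S=N_m+2N_d,\qquad 3(N-S)=3N_m+4N_d+2N_v .
$$

Each paired particle is lone on exactly one hexagon. Hence

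$$
\sum_h c_0(h)=6N_m+18N_v-6N_d=27N-48S. \tag{2}
$$

Up to rotation and reflection, the possible hexagons are as follows.

| Type | Occupation around the hexagon | $c_0$ |
|---|---|---|
| $P$ | 110110 | $0$ |
| $E$ | 110100 | $6$ if the lone particle is paired, otherwise $11$ |
| $F$ | 110000 | $27$ |
| $A_j$ | 101010, with $j$ paired particles | $6-5j$ |
| other | at most two particles, nonadjacent | at least $12$ |

Only $A_2$ and $A_3$ have negative charge.

A *corner* is a vacant site $v$ of an $A$ hexagon whose two neighbors $x,y$ on that hexagon are both paired. An $A_2$ hexagon has one corner, and an $A_3$ hexagon has three. Let $z$ be the third neighbor of $v$, and let $x',y'$ be the partners of $x,y$. The other two hexagons through $v$, denoted by $h_x$ and $h_y$, contain the paths $(x',x,v,z)$ and $(y',y,v,z)$.

For each corner we transfer four units of charge to its $A$ hexagon.

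- If $z$ is vacant, $h_x$ and $h_y$ are of type $E$ or $F$. Each pays two units.
- If $z$ is occupied, they are of type $E$ or $P$. They cannot both be of type $P$, since $z$ would then have two occupied neighbors. Those of type $E$ share the payment equally.

Let $c(h)$ be the resulting charge. It is an integer determined by the configuration near $h$.

Label the sites of an $E$ hexagon cyclically by

$$
(p,p',a,b,i,u),\quad\text{with occupations }(1,1,0,0,1,0). \tag{3}
$$

**Lemma 1.** *We have $c(h)\ge0$ for every $h$, and on a torus*

$$
S=\frac9{16}N-\frac1{48}\sum_h c(h). \tag{4}
$$

*If $c(h)=0$, then $h$ is of type $P$, $A_2$ or $E$. In the last case $i$ is paired, and $h$ pays both for a corner with $(v,z)=(a,b)$ and for a corner with $(v,z)=(u,i)$.*

*Proof.* Equation (4) follows from Eq. (2). The final charges of $A_0,A_1,A_2,A_3$ are $6,1,0,3$.

Each payment by a hexagon corresponds to a four-site path on it that begins with its dimer, and this path determines the corner. An $F$ hexagon therefore pays at most $2+2$. An $E$ hexagon pays at most $2$ along $(p,p',a,b)$ and at most $4$ along $(p',p,u,i)$. No other hexagon pays. Comparison with the table proves the claims. ∎

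We call $h$ a *defect* if $c(h)\ge1$.

### 3.2 Tiling representation

For a site $m$, let $\Delta(m)$ be the triangle of side four with the same center and orientation as $m$. It contains 16 sites. The three sites at its vertices are its *tips*. The other 13 form its *core*, which is the union of the three hexagons through $m$. In the *core pattern*, $m$ and its six second neighbors are occupied, and the other six core sites are vacant.

In a tiling by such triangles, a vertex is of one of two kinds. At a *regular* vertex, six tiles meet. A *junction* is a vertex of three tiles and lies in the interior of a side of a fourth.

Junctions propagate. Suppose that a junction lies inside a side of $\Delta$. Each end of that side is at distance at most three from it, and so lies inside a side of a tile across the line. Both ends are therefore junctions. Repeating the argument gives a straight *slip line*, with junctions at gaps of at most three. The four tiles at one junction determine those at the next.

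**Lemma 2.** *In a configuration without defects, the triangles $\Delta(m)$ centered on the monomers tile the plane. Every tile carries the core pattern, and every tile vertex is of type $P$. The configuration is determined by the tiling and by the orientations of the $P$ hexagons at the regular vertices.*

*Proof.* **Cores.** By Lemma 1, all three hexagons through a monomer are of type $A_2$. This gives the core pattern. Each $A_2$ hexagon contains exactly one monomer $m$. Its corner $v$ is opposite $m$, and the third neighbor $z$ of $v$ is a tip of $\Delta(m)$.

Two distinct $A$ hexagons that meet share an edge. The occupied end of this edge is lone on both, so it is a monomer. Different cores are therefore disjoint.

**Tips.** Consider an $E$ hexagon labeled as in Eq. (3). The other hexagon on the edge $ab$ also pays for the corner $a$. It is thus of type $E$, and its lone particle $i^*$, the third neighbor of $b$, is paired. The other hexagon on the edge $bi$ contains $i$, $i^*$ and their partners. It is therefore of type $P$.

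Every corner is paid for by an $E$ hexagon, so every pair $(v,z)$ has the form $(a,b)$ or $(u,i)$. The three hexagons through $z$ are $h_x$, $h_y$ and the $P$ hexagon just found, which is the tile vertex. All three contain dimers, so no tip lies in a core.

Moreover, $v$ is the only corner adjacent to $z$. If $z=b$, its other neighbors are occupied. If $z=i$, they are its partner and the tip $b$. Thus the tiles do not overlap.

**Covering.** No site lies on three $P$ hexagons. For an occupied site, this holds because it is lone on some hexagon. For a vacant site, two $P$ hexagons through it would give their other common site two occupied neighbors. Every site therefore lies on an $A_2$ or an $E$ hexagon. On an $E$ hexagon, $p,p',a,u$ belong to cores and $b,i$ are tips. Hence the tiles cover the plane.

**Determination.** Every site belongs to a core or to a vertex hexagon. A junction hexagon contains a paired core particle of the fourth tile, together with its partner across the side. This fixes the orientation of that hexagon. ∎

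**Lemma 3.** *Every tiling of the plane by triangles $\Delta(m)$ consists of parallel strips of height four. With any choice of orientations at its regular vertices, it arises from an admissible configuration of density $9/16$ whose monomers are the tile centers.*

*Proof.* A tiling without junctions is edge-to-edge and consists of strips. Otherwise it contains a slip line. Each gap in the row of tiles bordering this line is filled by one tile. This completes a strip with a straight far boundary, and the argument repeats.

Call the side of a tile on a strip boundary its base. Give each tile the core pattern, occupy its two base tips, and leave the third tip vacant. This places nine particles on 16 sites.

Each noncentral core particle has two vacant neighbors in its tile and one occupied neighbor across a side. A base tip is adjacent to a vacant corner, to the vacant tip of the next tile, and to one particle across the base. The configuration is therefore admissible and has the stated monomers.

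At a regular vertex, the hexagon is of type $P$ and its six outer neighbors are vacant corners. It can be turned freely into any of its three orientations. ∎

### 3.3 Summation over rotors

In an arbitrary configuration, call $h$ a *rotor* if it is of type $P$ and all six triangles of side four with vertex $h$ carry the core pattern. Turning a rotor preserves admissibility and particle number.

It also preserves the set of rotors. The six hexagons adjacent to a rotor contain dimers, so none is of type $A$. Each of them is adjacent to an $A$ hexagon, so none is a rotor. The sites of a rotor therefore belong neither to another rotor nor to the cores around another rotor. Turning it destroys no rotor and, being reversible, creates none.

Fix a standard orientation of $P$. A configuration is *reduced* if all its rotors have this orientation. This is a translation-invariant constraint of finite range. Summation over orientations gives a reduced configuration with $N_r$ rotors the weight $e^{\mu S}3^{N_r}$.

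The original Gibbs states correspond bijectively to the reduced ones, by turning all rotors independently and uniformly. To see this, attach a uniform three-valued dummy variable to every hexagon that is not a rotor. The extended configuration is equivalent to a reduced configuration together with one three-valued variable per hexagon. This equivalence has finite range in both directions, and the weight does not depend on the three-valued variables.

We next write the reduced weight in local form. Let $\kappa(x)$ count the monomers $m$ with $x\in\Delta(m)$, and let $t(h)$ count those for which $h$ is a vertex of $\Delta(m)$. Define

$$
\psi(h)=\frac1{96}\sum_{x\in h}\bigl(1-\kappa(x)\bigr)+\frac{t(h)}6-\mathbf 1[h\text{ is a rotor}].
$$

On a torus, $\sum_x\kappa(x)=16N_m$ and $\sum_ht(h)=3N_m$. Hence $\sum_h\psi(h)=N/32-N_r$. Together with Eq. (4), this gives

$$
e^{\mu S}3^{N_r}=e^{9\mu N/16}\,3^{N/32}\,e^{-H},\qquad
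H=\sum_h\left[\frac{\mu}{48}c(h)+(\ln3)\psi(h)\right]. \tag{5}
$$

Any finite pattern can be embedded in a large torus, so $H$ also governs the reduced model on the infinite lattice.

Each deduction in Lemma 2 inspects only a bounded neighborhood. We can therefore fix an absolute constant $r_0$ such that its conclusions hold within distance 20 of any point farther than $r_0$ from all defects. Such points are called *clean*. We also take $r_0$ larger than the ranges of $c$, $\psi$ and the constraints.

At a clean hexagon, $\kappa=1$. The value of $t$ is $6$ at a rotor, $3$ at a junction, and $0$ otherwise. Thus $\psi=1/2$ at clean junctions and $\psi=0$ at all other clean hexagons. Everywhere $\psi\ge-1$, because $\kappa\le16$ and a rotor has $t=6$.

Let $\eta_q$, $q\in\mathbb T/4\mathbb T$, be the reduced edge-to-edge configuration with tile vertices $q+4\mathbb T$. Every term of $H$ vanishes on $\eta_q$. A *finite perturbation* is a reduced configuration that differs from some $\eta_q$ at finitely many sites. If it has defect set $D$ and $J$ clean junctions, then

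$$
H\ge\left(\frac\mu{48}-C_0\right)|D|+\frac J2,\qquad C_0=(2r_0+1)^2\ln3. \tag{6}
$$

A slip line thus loses no particles, but it loses entropy in proportion to its length.

## 4. Results

### 4.1 Close packing on the honeycomb lattice

**Theorem 1.** *For $l=1$ on the honeycomb lattice, the close-packing density is $9/16$. Every torus satisfies $S\le9N/16$. For $L=4k$, equality holds exactly for the periodic configurations of Lemma 3, and their number is*

$$
W_k=12\left[(3^k+3)^k+3(3^k-1)^k\right]-32\cdot3^{k^2}. \tag{7}
$$

*In particular, $N^{-1}\ln W_k\to(\ln3)/32$.*

*Proof.* The bound and the classification follow from Lemmas 1–3. The bound extends to the infinite lattice by embedding large finite pieces, with a vacant margin, in tori.

For the count, choose one of three strip directions and one of four positions of the strip boundaries. Each of the $k$ strips has an offset in $\mathbb Z/4\mathbb Z$, measured from a fixed edge-to-edge tiling. A boundary between equal offsets has $k$ rotors, and a boundary between unequal offsets has none.

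The resulting $4\times4$ transfer matrix has diagonal entries $3^k$ and off-diagonal entries $1$. Its eigenvalues are $3^k+3$ and, three times, $3^k-1$. Taking the trace of its $k$th power gives the first term of Eq. (7).

A tiling with a slip line has only one strip direction, since any line crossing the slip line cuts a tile. The $16\cdot3^{k^2}$ edge-to-edge configurations have been counted three times, which gives the second term. Finally, $N=32k^2$. ∎

### 4.2 Crystallization on the honeycomb lattice

**Theorem 2.** *There is a finite $\mu_0$ such that, for $\mu\ge\mu_0$, the honeycomb model with $l=1$ has sixteen distinct Gibbs states $\nu^q$, $q\in\mathbb T/4\mathbb T$, with the following properties.*

1. *Translation by $t\in\mathbb T$ maps $\nu^q$ to $\nu^{q+t}$.*
2. *Connected correlations of local observables decay exponentially in each $\nu^q$.*
3. *Every periodic Gibbs state is a mixture of the $\nu^q$.*
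4. *As $\mu\to\infty$, $\nu^q$ converges locally to the crystal $\eta_q$ with independent, uniformly oriented rotors.*

We work in the reduced model. The cost of a slip line in Eq. (6) does not grow with $\mu$, so it cannot compensate for a crude count of configurations. The next lemma shows that slip lines need not be counted.

**Lemma 4.** *A finite perturbation without defects is one of the $\eta_q$. Two finite perturbations are equal if they have the same nonempty defect set $D$ and agree within distance $r_1=r_0+100$ of $D$.*

*Proof.* A finite perturbation has no infinite slip line. This proves the first claim.

For the second, the two tilings agree in the belt of clean points within distance $r_0+50$ of $D$. Take a clean junction of either configuration and follow its slip line. The line cannot continue forever, so it reaches the belt through clean junctions. There the other configuration has the same junction and the same four tiles. Propagation back along the line shows that the original junction and its four tiles are common to both configurations.

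Suppose that a site beyond the belt belongs to different tiles in the two configurations. Follow a path of sites from it to the belt, staying farther than $r_0+30$ from $D$. We find adjacent sites $x,y$ such that $y$ has the same tile $\Delta$ in both configurations, while $x$ has different tiles.

The site $x$ lies across a side of $\Delta$. In at least one configuration, its tile is not the mirror image of $\Delta$ in that side. This tile then has a vertex inside the side, which is a clean junction. It is therefore common to both configurations, a contradiction.

The tilings thus agree, and Lemma 2 determines the remaining occupations. ∎

Partition $\mathbb T$ into $R\times R$ *blocks*, where $R\ge10r_0+160$ is a multiple of four. Blocks are adjacent if they touch, including at a corner. For a set $X$ of blocks, $X^+$ denotes $X$ together with all adjacent blocks, and $\partial X$ denotes the blocks of $X$ adjacent to $X^c$. We use two standard facts [12].

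- At most $(8e)^j$ connected sets of $j$ blocks contain a given block.
- If $X$ and $X^c$ are connected and one of them is finite, then $\partial X$ is connected.

A block $B$ is *$q$-good* if $\sigma=\eta_q$ on $B^+$, and *bad* if it is not $q$-good for any $q$. Adjacent good blocks have the same label. A *contour* is a connected component of the bad blocks.

**Lemma 5.** *For every $\varepsilon>0$, one can choose $R$ such that, for all sufficiently large $\mu$ and every nonempty finite connected set $\gamma$ of blocks,*

$$
\sum_{\sigma:\ \text{the bad set of }\sigma\text{ is }\gamma}e^{-H(\sigma)}\le\varepsilon^{|\gamma|}. \tag{8}
$$

*Proof.* Each $\sigma$ in the sum is a finite perturbation. Its defect set is nonempty and lies in $\gamma$.

Let $B\in\gamma$, and suppose that the $5\times5$ set $B^{++}$ contains no defect. All points within distance $R/2$ of $B^+$ are then clean. There is a junction within distance 20 of $B^+$, since otherwise the tiling there would be edge-to-edge and $B$ would be good. Its slip line supplies at least $(R/2-20)/3\ge R/8$ clean junctions in $B^{++}$.

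Each point belongs to 25 sets $B^{++}$, so $|D|+8J/R\ge|\gamma|/25$. If $\mu/96\ge C_0+R/16$, Eq. (6) gives

$$
H\ge\frac{\mu}{96}|D|+\frac{R}{400}|\gamma|.
$$

By Lemma 4, at most $\binom{R^2|\gamma|}{j}C_1^j$ configurations in the sum have $j$ defects, where $C_1=4^{(2r_1+1)^2}$. The sum is therefore at most

$$
\left[e^{-R/400}\left(1+C_1e^{-\mu/96}\right)^{R^2}\right]^{|\gamma|}.
$$

Choose first $R$ and then $\mu$ large. ∎

Let $\Lambda$ be a finite set of blocks with connected complement. Let $\nu^q_\Lambda$ be the distribution proportional to $e^{-H}$ on reduced configurations that equal $\eta_q$ on the *frozen region* $(\Lambda^c)^+$.

**Lemma 6.** *For small $\varepsilon$, with $R$ and $\mu$ as in Lemma 5, every finite set $X$ of blocks satisfies*

$$
\nu^q_\Lambda(\text{all blocks of }X\text{ are bad})\le\delta^{|X|},\qquad\delta=2\sqrt\varepsilon. \tag{9}
$$

*Proof.* We remove contours by shifting their interiors, following Dobrushin's idea [4].

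Let $\gamma$ be a contour of $\sigma$. Let $K_0,K_1,\ldots$ be the components of $\gamma^c$, with $K_0$ infinite. Then $\Lambda^c\subset K_0$. Each $\partial K_j$ is connected and consists of good blocks, so it has a single label $q_j$.

Define $\sigma_\gamma$ to be $\sigma$ on $\gamma$ and $\eta_{q_j}$ on each $K_j$. Define $\sigma_j$ to be $\sigma$ on $K_j$ and $\eta_{q_j}$ elsewhere. The configuration $\sigma$ is crystalline for a full block on each side of every seam. Hence these configurations are admissible and reduced, the bad set of $\sigma_\gamma$ is $\gamma$, and

$$
H(\sigma)=H(\sigma_\gamma)+\sum_jH(\sigma_j).
$$

Choose translations $t_j\equiv q_0-q_j \pmod{4\mathbb T}$ by a fixed rule, with $|t_j|\le2$ and $t_0=0$. Let $\sigma'$ equal $\eta_{q_0}$ on $\gamma$, and equal the translate of $\sigma_j$ by $t_j$ on each $K_j$.

The translated deviations from the crystal stay at distance at least $R-2$ from $K_j^c$. Thus $\sigma'$ is admissible and reduced, and

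$$
H(\sigma')=H(\sigma)-H(\sigma_\gamma).
$$

Moreover, $\sigma'=\sigma$ on $K_0^+$. The boundary condition and all contours in $K_0$ are therefore preserved. The pair $(\sigma_\gamma,\sigma')$ determines $\sigma$.

Among any specified contours $\gamma_1,\ldots,\gamma_s$, one surrounds none of the others. Remove it, sum over $\sigma_\gamma$ using Eq. (8), and repeat. The probability that all these contours occur is at most $\prod_i\varepsilon^{|\gamma_i|}$.

Finally, sum over families of contours that cover $X$ and whose members all meet $X$. The result is at most

$$
\varepsilon^{|X|/2}\prod_{B\in X}\Bigl(1+\sum_{\gamma\ni B}\varepsilon^{|\gamma|/2}\Bigr)\le(2\sqrt\varepsilon)^{|X|}
$$

for small $\varepsilon$. ∎

The Appendix derives the four assertions of Theorem 2 from Eq. (9).

### 4.3 Crystallization on the square lattice

Here the close packings are elementary and finite in number, so existing theory applies.

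**Theorem 3.** *On the square lattice at sufficiently large $\mu$, the BM model has exactly six extremal periodic Gibbs states for $l=2$ and exactly ten for $l=3$. These states break translation symmetry and have exponentially decaying correlations. Every periodic Gibbs state is a mixture of them.*

We use the following result [5,6]. Consider a periodic finite-range model with finitely many spin values, possibly with hard constraints. Assume that:

- it has finitely many periodic ground states;
- admissible patterns separated by a fixed distance can always be joined;
- the excess energy of each contour is at least $\tau$ times its size.

For sufficiently large $\tau$, a nonempty subset of the ground states is stable. Each stable ground state generates an extremal Gibbs state that is a small perturbation of it and has exponentially decaying correlations. Every periodic Gibbs state is a mixture of these states.

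*Proof.* Let $d_x$ be the number of occupied neighbors of $x$. Put $c_x=l-d_x$ if $x$ is occupied and $c_x=4-d_x$ otherwise. Then $c_x\ge0$. The usual double count of edges between particles and vacancies [9] gives

$$
(8-l)S=4N-\sum_xc_x. \tag{10}
$$

We classify the configurations with $c\equiv0$.

**The case $l=2$.** Put a vacancy at the origin. Its neighbors are occupied. Since $(1,0)$ has exactly two vacant neighbors, $(1,1)$ and $(1,-1)$ are not both vacant. If both were occupied, $(2,0)$ would be vacant. Then $(1,1)$ would have the three occupied neighbors $(1,0),(0,1),(2,1)$, which is forbidden.

Exactly one opposite pair of diagonal sites is therefore vacant. This propagates to a full vacant diagonal, say $x_1-x_2=0$. The condition $c\equiv0$ then forces the next two diagonals on each side to be occupied and the third to be vacant. We obtain six configurations, with vacancy sets $x_1\pm x_2\equiv a\pmod3$.

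**The case $l=3$.** Every closed neighborhood contains exactly one vacancy, so the vacancies form a perfect Lee code [13]. Put one at the origin. The site $(1,1)$ forces a vacancy at $(2,1)$ or $(1,2)$.

In the first case $(2,-1)$ is excluded, so $(1,-1)$ forces a vacancy at $(1,-2)$. By rotation, $(-2,-1)$ and $(-1,2)$ are also vacant. The same alternative holds at each new vacancy, because the origin is vacant. The vacancies thus form the index-five lattice generated by $(2,1)$ and $(1,-2)$. Translations and reflection give ten configurations.

**The hypotheses.** By Eq. (10), these are exactly the periodic ground states of $-\mu S$. By compactness, a window of fixed size that agrees with none of them has a site with $c_x\ge1$ within a bounded distance. Equation (10) therefore gives the contour bound with $\tau$ proportional to $\mu$. Separated patterns can be joined by vacancies.

The quoted result now applies. Lattice symmetries act transitively on the ground states, so all of them are stable. ∎

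## 5. Summary and Discussion

The honeycomb BM model with $l=1$ has close-packing density $9/16$ and residual entropy $(\ln3)/32$. Its dense phase is a crystal with 32 sites and one three-state rotor per unit cell. Sliding does not destroy the crystal, because a slip line freezes the rotors along it.

Theorem 2 also excludes a bulk equilibrium glass at large $\mu$. Average any Gibbs state, periodic or not, over translations in growing boxes. Every limit point is a translation-invariant Gibbs state, and is therefore the equal mixture of the sixteen crystals.

These results supply the structural input that was missing in Ref. [3]. With one tensor per rhombus of $\mathbb T$, the usual HOTRG sizes $L=2^n\ge4$ are already commensurate with the crystal. Equation (7) provides an exact test for such calculations: $e^{-9\mu N/16}Z\to W_{L/4}$ as $\mu\to\infty$. For example, $W_1=48$ and $W_2=1440$.

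Our thresholds in $\mu$ are not optimized. The proofs do not locate the transitions, determine their order, or exclude further phases at intermediate $\mu$. The square lattice with $l=1$ and the honeycomb lattice with $l=2$ are not treated.

## Appendix: From the contour bound to the Gibbs states

We complete the proof of Theorem 2. We adapt the disagreement argument of van den Berg [14] and the averaging argument of Gallavotti and Miracle-Solé [15]. Throughout, $\delta$ is sufficiently small, and distances are measured in blocks.

### A.1 Existence and decay of correlations

Take independent samples from $\nu^q_\Lambda$ and $\nu^q_{\Lambda'}$. Call a block *spoiled* if it is bad in either sample. By Eq. (9), all blocks of a set $X$ are spoiled with probability at most $(2\delta)^{|X|}$.

Let $G$ be the infinite component of the unspoiled blocks. Its blocks are $q$-good in both samples. Each component $K$ of $G^c$ is finite and has connected complement. Hence $\partial K$ is a connected spoiled set with the same bounding box as $K$. The probability that a given block lies in such a component of diameter at least $s\ge0$ is thus at most

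$$
\sum_{j>s}(2j+1)^2(16e\delta)^j\le\theta^{s+1}, \tag{A1}
$$

where $\theta$ is an absolute constant times $\delta$. We take $\theta<1/2$.

Let an observable $g$ depend on a finite set $X$ of blocks. Consider the blocks on which the samples differ, and let $U$ be the union of their components that meet $X$. Then $U\subset G^c$.

If $U$ avoids both frozen regions, exchange the samples on $U$. This is an involution. It preserves the constraints and the product weight, because no interaction meets both $U$ and another disagreement component. It also exchanges the two values of $g$. If $X$ is at distance at least $s$ from both frozen regions, Eq. (A1) gives

$$
|\nu^q_\Lambda(g)-\nu^q_{\Lambda'}(g)|\le2\|g\|_\infty|X|\theta^s. \tag{A2}
$$

The limit $\nu^q$ therefore exists and is independent of the sequence of volumes. It is a Gibbs state invariant under $R\mathbb T$.

Now take $\Lambda=\Lambda'$, and let $g'$ be supported at distance at least $s$ from $X$. Make the same exchange whenever $U$ misses the support of $g'$. In the limit,

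$$
|\nu^q(gg')-\nu^q(g)\nu^q(g')|\le2\|g\|_\infty\|g'\|_\infty|X|\theta^s.
$$

This proves assertion 2. Equation (A1) with $s=0$ also gives

$$
\nu^q(B\text{ is }q\text{-good})\ge1-\theta. \tag{A3}
$$

### A.2 Completeness

Let $\nu$ be a periodic Gibbs state. Let $Q$ be a square of $n\times n$ blocks, and let $\widehat Q$ be its enlargement by five layers. Every event $\mathcal E$ depending on $Q^+$ satisfies

$$
\nu(\mathcal E)\le e^{C_2n}\nu^0_{\widehat Q}(\mathcal E), \tag{A4}
$$

with $C_2$ independent of $n$.

To prove this, restore the random rotor orientations. The event then depends on the particles in $V=Q^{++}$. Both measures satisfy the original Gibbs equations in $V$ and in the adjacent layer of sites. We compare each with the free-boundary distribution on $V$.

Emptying the inner boundary layer shows that the partition function in $V$, with any boundary condition, is at least $(1+e^\mu)^{-O(Rn)}$ times the free one. This gives an upper bound for $\nu(\mathcal E)$. Under the second measure, the outer layer is vacant with probability at least $(1+e^\mu)^{-O(Rn)}$, and the conditional distribution in $V$ is then free. This gives a lower bound for $\nu^0_{\widehat Q}(\mathcal E)$ and proves Eq. (A4).

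Let $Y$ consist of the ring $\partial Q$ and all bad blocks joined to it through bad blocks in $Q$. Equations (9) and (A4) give

$$
\nu(|Y|>n^{3/2})\le e^{C_2n}\sum_{j>n^{3/2}}(8e)^j\delta^{j-4n}\longrightarrow0. \tag{A5}
$$

For each finite component $K$ of $Y^c$, the boundary $\partial K$ is connected and good. It therefore has one label $q(K)$. Condition on $Y$, on these labels, and on the configuration outside $K$. Inside $K$, this conditioning only fixes the crystal on $(\partial K)^+$. The conditional distribution in $K$ is thus that of $\nu^{q(K)}_{K\setminus\partial K}$, and $K\setminus\partial K$ has connected complement.

Choose a finite-index subgroup $\Gamma\subset R\mathbb T$ that preserves $\nu$. Let $a_q(n)$ be the expected fraction of points of $\Gamma\cap Q$ lying in components with label $q$. By Eq. (A5), $\sum_qa_q(n)\to1$.

Average a local observable $g$ over translations in $\Gamma\cap Q$. For fixed $s$, the expected fraction of translates within distance $s$ of $Y$ tends to zero. Equation (A2) applies to all other translates. Therefore

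$$
\limsup_{n\to\infty}\Bigl|\nu(g)-\sum_qa_q(n)\nu^q(g)\Bigr|\le C_g\theta^s .
$$

Take a subsequence along which all $a_q(n)$ converge, and let $s\to\infty$. The limiting weights do not depend on $g$, which proves assertion 3.

### A.3 Translation symmetry and the large-$\mu$ limit

By Eq. (A3), the matrix with entries $\nu^q(B\text{ is }q'\text{-good})$ is strictly diagonally dominant. The sixteen states are therefore linearly independent. They are exactly the extreme points of the set of periodic Gibbs states, so translations permute them.

The translate of $\nu^q$ by $t$ agrees with $\eta_{q+t}$ on a given block with probability greater than $1/2$. It must therefore be $\nu^{q+t}$, which proves assertion 1.

The same characterization shows that the states do not depend on the choice of $R$. By Lemma 5, we may take $\theta$ arbitrarily small and $R$ arbitrarily large as $\mu\to\infty$. Equation (A3) then shows that the reduced state converges locally to $\eta_q$. Restoring the rotor orientations proves assertion 4 and preserves assertions 1–3. ∎
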